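\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tcQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\bE}{\bar{E}}
\DeclareMathOperator{\Sdet}{Sdet}
\DeclareMathOperator{\Wr}{Wr}

\title{\bfseries Gaudin superdeterminant from QQ-relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the fermionic and bosonic duality laws for the Gaudin superdeterminant
conjectured by Kristjansen, M\"uller and Zarembo. For $\mathfrak{gl}(N)$ chains the
superdeterminant is also expressed through two Jacobians of the Wronskian equation.
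This gives a formula for the overlaps of the $O(N)$ dimer state in terms of
Q-functions alone. It remains valid for singular Bethe roots, and it shows that no
overlap allowed by the parity selection rule vanishes.
\end{abstract}

\tableofcontents

\section{Introduction}

Integrable spin chains possess distinguished initial states whose overlaps with the
eigenvectors can be written in closed form \cite{PPV}. These overlaps govern quantum
quenches and give the one-point functions of certain defect conformal field theories
\cite{dLKZ}. The first on-shell formula of this kind was obtained for the N\'eel state
\cite{BDWC}, and the formulae for $\mathfrak{gl}(N)$ chains were derived by Gombor
\cite{Gombor1,Gombor2}. They require the Bethe roots to be symmetric under reflection.
The Gaudin matrix then splits into two blocks, and the squared overlap contains the
ratio of their determinants. This ratio is called the Gaudin superdeterminant.

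One eigenvector is, however, described by many sets of Bethe roots. They are connected
by functional equations, the QQ-relations, which define the bosonic and fermionic
dualities \cite{PS,MV03,KSZ}. Kristjansen, M\"uller and Zarembo asked how the
superdeterminant transforms under these dualities. They found numerically one law for
fermionic nodes \cite{KMZ1} and another for bosonic nodes \cite{KMZ2}. The second law
comes with a further numerical observation: one block of the dual Gaudin matrix is
degenerate. The fermionic law was later tested, again without proof, for the ABJM
chain, where the reflection also permutes the nodes \cite{KVZ}. Dualities of overlaps
are needed to compare results obtained in different gradings \cite{KMZ1,KVZ,GB}, but to
our knowledge neither law has been proved. The works \cite{KMZ1,KMZ2} also pose the
problem of writing overlaps only in terms of Q-functions, without choosing a set of
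Bethe equations. For chains of low rank, separation of variables provides expressions
in terms of Q-functions \cite{CK,GP,EGR}.

Here we prove both laws with their exact constants, including the regularised forms for
roots at $\pm\ii/2$ (Theorems \ref{thm:F} and \ref{thm:B}). For the
$\mathfrak{gl}(N)$ chain we then write the superdeterminant as a ratio of Jacobians
which are polynomial in the coefficients of the Q-functions (Theorem \ref{thm:W}).
Together with Gombor's formula and the known completeness theorems, this gives the
overlap of the $O(N)$ dimer state with every highest weight eigenvector allowed by the
selection rule, and proves that it is non-zero (Theorem \ref{thm:O}).

The method is to linearise a QQ-relation and to evaluate the determinant of the
resulting linear system in two ways, by eliminating one or the other Q-function.
Related ideas have appeared before. Hessians of Bethe equations are matched across
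dualities of supersymmetric gauge theories \cite{ClK}, and for the Gaudin model they
are known to be connected with the Wronski map \cite{Sch,MV05}. The elimination is
organised by the classical determinant of an exact sequence \cite[Appendix A]{GKZ}.

Section \ref{sec:def} contains the definitions. The QQ-relations and their
linearisation are described in Section \ref{sec:fun}. The four theorems are proved in
Section \ref{sec:main}, and their scope is discussed in Section \ref{sec:end}.
Appendices A to E contain the proofs of the lemmas and the treatment of special roots.

\section{Bethe equations and Gaudin matrix}
\label{sec:def}

We follow the conventions of \cite{KMZ1,KMZ2}. Thus $f^{[k]}(u)=f(u+\ii k/2)$,
$f^{\pm}=f^{[\pm1]}$ and $f^{\pm\pm}=f^{[\pm2]}$.

\paragraph{Bethe equations.} The data are a finite set of nodes, a real symmetric matrix
$M_{ab}$, real labels $q_a$, and an even monic polynomial $\varphi$ of degree $L$. The
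homogeneous chain has $\varphi=u^L$. The node $a$ carries a monic polynomial $\cQ_a$ of
degree $K_a$, whose zeroes are the Bethe roots. The phase of a root $x$ at the node $a$
is defined by
\begin{equation}\label{phase}
e^{\ii\chi_x}=\frac{\varphi^{[-q_a]}(x)}{\varphi^{[q_a]}(x)}
\prod_{w\neq x}\frac{x-w+\ii M_{ab}/2}{x-w-\ii M_{ab}/2}\;.
\end{equation}
Here $w$ runs over all the other roots and $b$ is the node of $w$. Factors with $q_a=0$
or $M_{ab}=0$ are always omitted. The root $w$ is \emph{adjacent} to $a$ if $b\neq a$
and $M_{ab}\neq0$. The Bethe equations read $e^{\ii\chi_x}=1$, up to constant signs
which do not affect what follows. A configuration of roots is \emph{regular} if the
roots at each node are distinct and no numerator or denominator in \eqref{phase}
vanishes.

\paragraph{Gaudin matrix.} This is the matrix $G_{xw}=\partial\chi_x/\partial w$. Its
off-diagonal and diagonal entries are
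\begin{equation}\label{gaudin}
G_{xw}=\frac{M_{ab}}{(x-w)^2+M_{ab}^2/4}\;,\qquad
G_{xx}=-\ii\,\partial_x\log\frac{\varphi^{[-q_a]}(x)}{\varphi^{[q_a]}(x)}
-\sum_{w\neq x}G_{xw}\;.
\end{equation}
We call the first term of $G_{xx}$ the source term.

\paragraph{Superdeterminant.} Let $\sigma$ be an involution of the nodes, possibly
trivial, which preserves $M$ and $q$. A configuration is \emph{symmetric} if
$x\mapsto-x$ maps the roots at $a$ onto the roots at $\sigma a$. This permutation of the
roots commutes with $G$. We denote by $G_\pm$ the restrictions of $G$ to its eigenspaces
with eigenvalues $\pm1$, and put
\begin{equation}
\Sdet G=\frac{\det G_+}{\det G_-}\;.
\end{equation}
Identities between such ratios are asserted whenever the denominators are non-zero. If
$\sigma a=a$, we write $Q_a$ for the even polynomial obtained from $\cQ_a$ by removing a
possible root at the origin.

\paragraph{Special roots.} Let $\sigma a=a$, $M_{aa}=2$, $q_a=1$ and $\varphi=u^L$. If
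$\cQ_a$ has simple roots at $\pm\ii/2$, then \eqref{gaudin} diverges, and $G_\pm$ are
defined by the following prescription. The entry $G_{xw}$ joining these two roots is
set to zero, and both of their source terms are replaced by $L$. The row and the column
belonging to this pair are then deleted from $G_-$. The factor $u^2+1/4$ is also removed
from $Q_a$. These are the matrices of \cite[Eqs.~(2.29), (2.34)]{KMZ2}.

\section{Functional equations}
\label{sec:fun}

In the first two subsections we fix a symmetric configuration and a node $a$ with
$\sigma a=a$. We write $\cQ=\cQ_a$, and we denote by $w$ the roots at the other nodes.
These are not required to satisfy their Bethe equations.

\subsection{Fermionic equation}

Let $M_{aa}=0$. Then $e^{\ii\chi_x}=X(x)/Y(x)$ at the node $a$, where
\begin{equation}
X=\varphi^{[-q_a]}\prod_b\cQ_b^{[M_{ab}]}\;,\qquad
Y=\varphi^{[q_a]}\prod_b\cQ_b^{[-M_{ab}]}\;,
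\end{equation}
with the same omissions as in \eqref{phase}. By symmetry $X(-u)=(-1)^{\deg X}Y(u)$. We
assume that $\kappa=\sum_bM_{ab}K_b-q_aL$ is non-zero. The fermionic QQ-relation is
\begin{equation}\label{QQF}
X-Y=\ii\kappa\,\cQ\,\tcQ\;,
\end{equation}
and the dual configuration is obtained by replacing $\cQ$ with the monic polynomial
$\tcQ$.

The dual phase at a root $x$ of $\tcQ$ is defined by $e^{\ii\tchi_x}=Y(x)/X(x)$. For an
adjacent root $w$ with $M_{ab}=m$, the dual phase is obtained from \eqref{phase} by the
substitution
\begin{equation}\label{subs}
\frac{\cQ^{[m]}(w)}{\cQ^{[-m]}(w)}\;\longmapsto\;
-\frac{\tcQ^{[-m]}(w)\,X^{[m]}(w)}{\tcQ^{[m]}(w)\,Y^{[-m]}(w)}\;,
\end{equation}
with identical factors cancelled. The remaining phases are unchanged. For the Cartan
matrix of a Lie superalgebra this is the usual change of grading
\cite[Section 2.2]{KMZ1}. The Jacobian of the dual phases, with all roots regarded as
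independent, is denoted by $\tG$. It commutes with the reflection.

Suppose that $X$ and $Y$ are coprime. Since $X^{[-m]}(w)=Y^{[m]}(w)=0$, the two sides of
\eqref{subs} are equal whenever \eqref{QQF} holds. Hence
\begin{equation}\label{equalF}
e^{\ii\chi_x}=1\;,\qquad e^{\ii\tchi_x}=1\;,\qquad e^{\ii\chi_w}=e^{\ii\tchi_w}
\end{equation}
on all such solutions of \eqref{QQF}, symmetric or not.

\subsection{Bosonic equation}

Let $M_{aa}=2$, $q_a\in\{0,1\}$, and $M_{ab}\in\{0,-1\}$ for $b\neq a$. Let $\Phi$ be the
product of the adjacent $\cQ_b$, multiplied by $\varphi$ if $q_a=1$. As in \cite{KMZ2},
we take $\cQ$ to be even of degree $K$ and $\deg\Phi=2K+2s$ with an integer $s\geq0$. The
bosonic QQ-relation is
\begin{equation}\label{QQB}
W(\cQ,\tcQ)=(2s+1)\,\Phi\;,\qquad W(f,g)=-\ii\,(f^-g^+-f^+g^-)\;,
\end{equation}
where $\tcQ$ is monic of degree $K+2s+1$. The freedom $\tcQ\mapsto\tcQ+t\cQ$ is fixed by
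taking $\tcQ$ odd. The dual phases $\tchi$ and the matrix $\tG$ are given by
\eqref{phase} and \eqref{gaudin} with $\cQ$ replaced by $\tcQ$.

To linearise \eqref{QQB}, we associate two linear maps with an even monic polynomial
$R$ and an integer $m$:
\begin{align}
T_m^R\,h&=-\ii\Big[\big(u+\tfrac{\ii m}{2}\big)R^-h^+
-\big(u-\tfrac{\ii m}{2}\big)R^+h^-\Big]\;,\label{Tm}\\
\rho_m^R\,F&=\frac{F^-}{\big(u+\frac{\ii(m-1)}{2}\big)R^{--}}
+\frac{F^+}{\big(u-\frac{\ii(m-1)}{2}\big)R^{++}}\;.\label{rho}
\end{align}
The first acts on polynomials and preserves parity. The second sends a polynomial to a
function on the set of roots of $R$.

Assume now that both configurations are regular, so that $\cQ=Q$ and $\tcQ=u\tQ$. We
regard $\Delta=W(\cQ,\tcQ)-(2s+1)\Phi$ as a function of all the roots. Its degree in $u$
is less than $2K+2s$. Under any variation which keeps the dual root at the origin fixed,
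\begin{equation}\label{lin}
\delta\Delta=T_1^{Q}\,\delta\tQ-T_{-1}^{\tQ}\,\delta Q-(2s+1)\,\delta\Phi\;.
\end{equation}

At a root $x$ of $\cQ$ we have $W(\cQ,g)^{\pm}=\pm\ii\,\cQ^{\pm\pm}g$ for every $g$, and
also $e^{\ii\chi_x}=-\Phi^-\cQ^{++}/(\Phi^+\cQ^{--})$. Therefore the identity
\begin{equation}
\frac{\Delta^+}{\cQ^{++}}+\frac{\Delta^-}{\cQ^{--}}
=(2s+1)\frac{\Phi^+}{\cQ^{++}}\big(e^{\ii\chi_x}-1\big)
\end{equation}
holds at $u=x$ whether or not $\Delta$ vanishes. The same is true with $\tcQ$ and
$\tchi$ in place of $\cQ$ and $\chi$. Thus \eqref{QQB} implies the Bethe equations at
the node $a$ for both configurations. Differentiating the two identities at $\Delta=0$
gives
\begin{equation}\label{linx}
(\rho_1^{Q}\,\delta\Delta)(x)=-\tQ(x)\,\delta\chi_x\;,\qquad
(\rho_{-1}^{\tQ}\,\delta\Delta)(\tilde x)=Q(\tilde x)\,\delta\tchi_{\tilde x}
\end{equation}
at the roots $x$ of $Q$ and $\tilde x$ of $\tQ$. The factors $\tQ(x)$ and $Q(\tilde x)$
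are non-zero because $\Phi^+$ does not vanish at these points. The first relation uses
only the regularity of the original configuration.

At an adjacent root we have $\Phi(w)=0$, so that
$e^{\ii(\chi_w-\tchi_w)}=1+\ii\Delta(w)/(\cQ^+\tcQ^-)(w)$. Hence, at $\Delta=0$,
\begin{equation}\label{linw}
\delta\chi_w-\delta\tchi_w=\frac{\delta\Delta(w)}{\cQ^+(w)\,\tcQ^-(w)}\;.
\end{equation}
For a root $w$ which is not adjacent, $\chi_w=\tchi_w$.

\subsection{Wronskian equation}

For the $\mathfrak{gl}(N)$ chain, $N\geq2$, the matrix $M$ is the Cartan matrix of type
$A_{N-1}$, the labels are $q_a=\delta_{a1}$, and we take $\sigma$ trivial. Let
$\lambda_1\geq\dots\geq\lambda_N\geq0$ be even integers with sum $L$, and put
\begin{equation}
\nu_k=\lambda_{N+1-k}\;,\qquad d_k=\nu_k+k-1\;,\qquad r_k=\nu_1+\dots+\nu_k\;.
\end{equation}
Let $\mathcal{U}_\lambda$ be the set of spaces $U$ spanned by polynomials of degrees
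$d_1,\dots,d_N$. Each such space has a unique basis
\begin{equation}
f_k=u^{d_k}+\sum_{l<d_k,\;l\notin\{d_1,\dots,d_N\}}f_{kl}\,u^l\;,
\end{equation}
and the $L$ numbers $f_{kl}$ are coordinates on $\mathcal{U}_\lambda$. We define
$\Wr(g_1,\dots,g_k)=\det\big(g_j^{[2l-k-1]}\big)_{j,l=1}^k$. For monic polynomials of
distinct degrees, its leading coefficient is the Vandermonde determinant of the degrees
times a non-zero constant depending on $k$. Let $y_k$ be the monic multiple of
$\Wr(f_1,\dots,f_k)$, with $y_0=1$. It has degree $r_k$. The Wronskian equation is
\begin{equation}\label{wron}
y_N=\varphi\;.
\end{equation}
The Desnanot--Jacobi identity states that, up to a non-zero constant independent of $f$,
\begin{equation}\label{DJ}
W\big(y_j,\Wr(f_1,\dots,f_{j-1},f)\big)\propto y_{j-1}\Wr(f_1,\dots,f_j,f)\;.
\end{equation}
For $f=f_{j+1}$ this is \eqref{QQB}. Consequently the polynomials $\cQ_a=y_{N-a}$ solve
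the Bethe equations whenever their configuration is regular. The bosonic dualities
change the flag chosen in $U$ and leave $U$ itself fixed \cite{MV03}.

We call $U$ \emph{symmetric} if it is stable under $u\mapsto-u$. Then $f_k$ has parity
$(-1)^{k-1}$ and every $y_k$ is even. At such a point the Jacobian matrix of the map
$U\mapsto y_N$ has two square blocks. One takes the $f_{kl}$ with $d_k-l$ odd to the odd
coefficients of $y_N$, and its determinant is denoted by $J_+$. The other takes the
remaining $f_{kl}$ to the even coefficients, and its determinant is denoted by $J_-$.

Finally, let
\begin{equation}
p_m=\prod_{l=1}^m\Big(u+\ii l-\frac{\ii(m+1)}{2}\Big)\;,\qquad\text{so that}\qquad
W(R,p_mh)=p_{m-1}\,T_m^R\,h\;.\label{pm}
\end{equation}
For symmetric $U$ we consider the remainders of the $f_k$ modulo $p_j$. Let $\alpha_j$ be
the determinant of the coefficients of $u^{j-1},u^{j-3},\dots$ in the remainders of
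$f_j,f_{j-2},\dots$. Let $\beta_j$ be the determinant of the coefficients of
$u^{j-2},u^{j-4},\dots$ in the remainders of $f_{j-1},f_{j-3},\dots$. These are defined
for $j\leq N$ and $j\leq N+1$ respectively, and $\alpha_0=\beta_1=1$. For example,
$\alpha_1=f_1(0)$ and $\beta_2=f_1(\ii/2)$.

\section{Gaudin superdeterminant}
\label{sec:main}

We need superdeterminants of maps between different spaces. A graded space
$V=V_+\oplus V_-$ is called \emph{paired} if $V_+$ and $V_-$ carry bases indexed by the
same set. For a graded map $T$ between paired spaces of equal dimension we put
$\Sdet T=\det T_+/\det T_-$. Reordering an index set changes both determinants by the
same sign, so it has no effect. Multiplying $T$ by a non-zero scalar has no effect
either. We also allow one further summand, not necessarily paired, which appears with
the same basis in the source and the target and is listed last.

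For even $k$, let $E_k$ be the space of polynomials of degree less than $k$, with the
monomials $u^{2l}$ in the $+$ part paired with $u^{2l+1}$ in the $-$ part. Let $\bE_k$ be
the same space with the two labels exchanged. If $R$ is even and monic of degree $r$,
with simple roots, we identify both $E_r$ and $\bE_r$ with the functions on its roots.
We write $\varpi_R=(-1)^{r/2}R(0)$ for the product of $x^2$ over the pairs $\pm x$ of
roots. The following rules will be used repeatedly.

\begin{itemize}
\item[(R1)] Multiplication by a nowhere vanishing even function has superdeterminant
$1$, since its two blocks are equal.
\item[(R2)] Multiplication by a nowhere vanishing odd function, as a map
$E_r\to\bE_r$, has superdeterminant $1/\varpi_R$. By (R1) it suffices to consider the
function $u$, whose two blocks are the identity and multiplication by $u^2$.
\item[(R3)] The map $\bE_r\to E_r$ which sends $\delta R$ to the displacements
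$\delta x=-\delta R(x)/R'(x)$ of the roots has superdeterminant $\varpi_R$, by (R2).
\end{itemize}

Let $0\to V\xrightarrow{\iota}E\xrightarrow{\rho}V'\to0$ be an exact sequence of paired
spaces, and let $S_0$ be a graded right inverse of $\rho$. The \emph{torsion} $\tau$ of
the sequence is the superdeterminant of $(\iota,S_0):V\oplus V'\to E$.

\begin{lemma}[Elimination]\label{lem:elim}
For graded maps $S$ and $S'$ such that the following matrices are square in each sector,
\begin{equation}
\Sdet\begin{pmatrix}\iota&S\\0&S'\end{pmatrix}
=\tau\,\Sdet\begin{pmatrix}\rho S\\S'\end{pmatrix}\;.
\end{equation}
In each sector the two determinants differ by a non-zero factor.
\end{lemma}
\begin{proof}
Apply the inverse of $(\iota,S_0)$ to the first row. Its component in $V'$ is $\rho$, so
the matrix becomes block triangular, with the identity of $V$ as its first block. This
also shows that $\tau$ does not depend on $S_0$.
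\end{proof}

We define constants $\gamma(m,s)$, for $m\geq1$, $s\geq0$ and for $m=-1$, $s\leq0$, by
\begin{equation}\label{gamma}
\gamma(m,0)=1\;,\qquad \frac{\gamma(m,s+1)}{\gamma(m,s)}=\frac{2s+m+1}{2s+m}\;.
\end{equation}

\begin{lemma}[Single node]\label{lem:one}
Let $R$ be even and monic of degree $r$, with simple roots of which no two differ by
$\ii$. Let $(m,s)$ be in the above range, with $r+2s\geq0$ and $R(\ii(m-1)/2)\neq0$. Then
\begin{equation}\label{seq}
0\longrightarrow\bE_{r+2s}\xrightarrow{\;T_m^R\;}\bE_{2r+2s}
\xrightarrow{\;\rho_m^R\;}E_r\longrightarrow0
\end{equation}
is exact, and its torsion satisfies $\varpi_R\,\tau=\gamma(m,s)\,R(0)/R(\ii/2)$.
\end{lemma}
\begin{proof} See Appendix \ref{app:one}. \end{proof}

A symmetric space $U$ is called \emph{generic} if, for each $j<N$, no two roots of
$u\,y_jy_{j+1}$, counted with multiplicity, differ by $\ii l/2$ with $l$ an integer and
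$|l|\leq N$. The configuration of a generic space is regular.

\begin{lemma}[Generic spaces]\label{lem:gen}
The generic spaces are dense among the symmetric spaces in $\mathcal{U}_\lambda$.
\end{lemma}
\begin{proof} See Appendix \ref{app:gen}. \end{proof}

\begin{lemma}[Nested nodes]\label{lem:nest}
Let $U$ be generic and $1\leq k\leq N$. Let $\iota h$ be the variation of $y_k$ under
$\delta f_k=p_{k-1}h$. Put $\rho F=\rho_1^{y_{k-1}}(y_{k-2}F)$, with $\rho=0$ for $k=1$.
Then $0\to\bE_{\nu_k}\xrightarrow{\iota}\bE_{r_k}\xrightarrow{\rho}E_{r_{k-1}}\to0$ is
exact, and its torsion $\tau_k$ satisfies
\begin{equation}
\varpi_{y_{k-1}}\,\tau_k=\prod_{j=1}^{k-1}
\gamma\Big(k-j,\frac{\nu_k-\nu_j}{2}\Big)\frac{y_j(0)}{y_j(\ii/2)}\;.
\end{equation}
\end{lemma}
\begin{proof} See Appendix \ref{app:nest}. \end{proof}

\begin{lemma}[Special values]\label{lem:val}
There are non-zero constants $\omega_j$, depending only on $j$ and $\lambda$, such that
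$y_j(0)=\omega_j\alpha_j\beta_j$ and $y_j(\ii/2)=\omega_j\alpha_{j-1}\beta_{j+1}$ for all
symmetric $U$ and $1\leq j\leq N$.
\end{lemma}
\begin{proof} See Appendix \ref{app:val}. \end{proof}

\subsection{Fermionic formula}

\begin{theorem}\label{thm:F}
Let a regular symmetric configuration satisfy \eqref{QQF}. Suppose that $X$ and $Y$ are
coprime and that $X-Y$ has simple roots.
\begin{itemize}
\item[(i)] If $\deg X$ is even, exactly one of $\cQ$ and $\tcQ$ vanishes at the origin.
If it is $\tcQ$, then
\begin{equation}\label{lawF}
\Sdet\tG=J\,\Sdet G\;,\qquad J=-\kappa\,\frac{Q(0)\,\tQ(0)}{X(0)}\;.
\end{equation}
If it is $\cQ$, the same holds with $J$ replaced by $-1/J$.
\item[(ii)] If $\deg X$ is odd, then $\Sdet\tG=\Sdet G$.
\end{itemize}
\end{theorem}

This gives Eqs.~(3.9), (3.13), (3.18)--(3.20) and (3.24) of \cite{KMZ1}. There is no
restriction on the shape of the diagram or on $\sigma$, so the setting of \cite{KVZ} is
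included. The regularised law \cite[Eq.~(3.35)]{KMZ1}, in which $X$ and $Y$ have common
zeroes, is proved in Appendix \ref{app:special}.

\begin{proof}
Write $G=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, where the first
block belongs to the node $a$, and decompose $\tG$ in the same way. Put
$\chi(u)=-\ii\log(X/Y)$, whose derivative is an even function. The matrix $A$ is
diagonal, with the non-zero entries
\begin{equation}
\chi'(x)=\kappa\,\frac{(\cQ\tcQ)'(x)}{X(x)}\;.
\end{equation}
The matrix $\widetilde A$ is diagonal with entries $-\chi'$ at the dual roots.

Now let the roots $w$ vary freely. The roots of $X-Y$ follow analytically, and
\eqref{equalF} holds along this family. The phases at the node $a$ are constant, so the
Schur complement $\Sigma=D-CA^{-1}B$ is the Jacobian of the phases $\chi_w$ along the
family. By the last identity in \eqref{equalF}, the matrix $\tG$ has the same Schur
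complement. All blocks commute with the reflection, and thus
\begin{equation}
\Sdet G=\Sdet A\;\Sdet\Sigma\;,\qquad \Sdet\tG=\Sdet\widetilde A\;\Sdet\Sigma\;.
\end{equation}
A pair $\pm x$ contributes the same entry to $A_+$ and $A_-$, and likewise for
$\widetilde A$. Only a root at the origin survives in the ratios. If $\deg X$ is even,
$X-Y$ is odd and $\chi'(0)=-J$, which gives (i). If $\deg X$ is odd, then
$X(0)=-Y(0)\neq0$, so there is no such root.
\end{proof}

\subsection{Bosonic formula}

Let $\tG'$ be the matrix $\tG$ without the row and the column of the root of $\tcQ$ at
the origin.

\begin{theorem}\label{thm:B}
Let a symmetric configuration satisfy \eqref{QQB}.
\begin{itemize}
\item[(i)] If this configuration and its dual are regular, then $\det\tG_+=0$ and
\begin{equation}\label{lawB}
\Sdet\tG'=\frac{(2^s s!)^4}{(2s)!\,(2s+1)!}\;
\frac{Q(0)\,\tQ(\ii/2)}{Q(\ii/2)\,\tQ(0)}\;\Sdet G\;.
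\end{equation}
\item[(ii)] Let $q_a=1$ and $\varphi=u^L$ with $L\geq4$. Suppose that one of the two
configurations has special roots at the node $a$, and that both are otherwise regular.
Then $\det\tG_+=0$, and \eqref{lawB} holds with an additional factor
$2^{2-4\delta_{\mathrm s}}$ on the right. Here $\delta_{\mathrm s}=1$ if the special
roots belong to $\cQ$, and $\delta_{\mathrm s}=0$ if they belong to $\tcQ$.
\end{itemize}
\end{theorem}

Part (i) contains Eq.~(4.20) of \cite{KMZ2}, and part (ii) contains Eqs.~(4.7), (4.11)
and (4.14). The vanishing of $\det\tG_+$ is the observation left unproved in footnote 5
of that paper. We prove (i) in three steps. Part (ii) is deduced from it in Appendix
\ref{app:special}.

\paragraph{Step 1.} The polynomials $\tcQ+t\cQ$ form a family of solutions of
\eqref{QQB} \cite{PS,MV03}. Along it $\Delta=0$, so all the dual phases are constant.
Its tangent vector has the components $-\cQ(\tilde x)/\tcQ'(\tilde x)$ at the node $a$
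and zero elsewhere. This vector is non-zero and even, and it lies in the kernel of
$\tG$. Hence $\det\tG_+=0$.

\paragraph{Step 2.} Let $\mathcal V$ be the space of displacements $\delta w$, graded by
the reflection. Consider the graded map
\begin{equation}
\mathcal L:\bE_{K+2s}\oplus\bE_K\oplus\mathcal V\longrightarrow\bE_{2K+2s}\oplus\mathcal V\;,
\qquad(\delta\tQ,\delta Q,\delta w)\longmapsto(\delta\Delta,\delta\chi_w)\;.
\end{equation}
By \eqref{lin}, the variable $\delta\tQ$ enters only through $T_1^Q\delta\tQ$. We
eliminate it using Lemmas \ref{lem:elim} and \ref{lem:one}. By \eqref{linx}, the
remaining map is $(\delta Q,\delta w)\mapsto(-\tQ(x)\delta\chi_x,\delta\chi_w)$. Its
superdeterminant is $\varpi_Q\Sdet G$ by (R1) and (R3). Therefore
\begin{equation}\label{way1}
\Sdet\mathcal L=\gamma(1,s)\,\frac{Q(0)}{Q(\ii/2)}\,\Sdet G\;.
\end{equation}

\paragraph{Step 3.} By \eqref{linw}, replacing $\delta\chi_w$ with $\delta\tchi_w$ in
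$\mathcal L$ is a row operation, which changes neither determinant. After this
replacement $\delta Q$ enters only through $T_{-1}^{\tQ}\delta Q$. Lemma \ref{lem:one}
applies to $R=\tQ$ with the parameters $(-1,-s)$. Indeed $\tQ(-\ii)\neq0$, because the
dual configuration is regular and contains the root $0$. Eliminating $\delta Q$ and
using the second relation in \eqref{linx}, we find
\begin{equation}\label{way2}
\Sdet\mathcal L=\gamma(-1,-s)\,\frac{\tQ(0)}{\tQ(\ii/2)}\,\Sdet\tG'\;.
\end{equation}
By \eqref{gamma} we have $\gamma(1,s)=(2s)!!/(2s-1)!!$ and
$\gamma(-1,-s)=(2s+1)!!/(2s)!!$. Their ratio is the constant in \eqref{lawB}, so the
comparison of \eqref{way1} and \eqref{way2} proves (i). \qed

\begin{remark}
Reversing the signs of $M$ and $q$ replaces $G$ and $\tG'$ by their negatives, so (i)
also holds at nodes with $M_{aa}=-2$. The condition $L\geq4$ in (ii) cannot be dropped.
For a single node with $L=2$ and $\cQ=1$, one has $\tcQ=u(u^2+1/4)$ and
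$\Sdet\tG'=-2/3$, whereas the formula would give $16/3$.
\end{remark}

\subsection{Invariant formula}

We now turn to the $\mathfrak{gl}(N)$ chain and put
\begin{equation}
\Gamma_\lambda=\prod_{1\leq j<k\leq N}\gamma\Big(k-j,\frac{\lambda_j-\lambda_k}{2}\Big)\;.
\end{equation}

\begin{theorem}\label{thm:W}
Let $U\in\mathcal U_\lambda$ be symmetric, and let the configuration $\cQ_a=y_{N-a}$ with
$\varphi=y_N$ be regular. Then
\begin{equation}\label{inv}
\Sdet G=\pm\frac{\beta_N}{\Gamma_\lambda}\,\frac{J_+}{J_-}\;,\qquad
\prod_{a=1}^{N-1}\frac{Q_a(0)}{Q_a(\ii/2)}=\frac{\alpha_{N-1}}{\beta_N}\;.
\end{equation}
The sign depends only on $\lambda$ and on the ordering of the coordinates. If $U$ is
generic, $\det G_\pm$ vanishes exactly when $J_\pm$ does.
\end{theorem}

The quantities $\alpha_{N-1}$, $\beta_N$ and $J_\pm$ are polynomial functions of $U$,
the object preserved by all bosonic dualities. By Lemma \ref{lem:gen} and continuity, it
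suffices to prove the theorem for generic $U$.

\paragraph{Step 1.} Let $\Xi$ send $(h_1,\dots,h_N)$ to the variations
$(\delta y_1,\dots,\delta y_N)$ caused by $\delta f_k=p_{k-1}h_k$. Let $\mathcal B$ send
arbitrary variations of $y_1,\dots,y_N$ to the variations of the phases \eqref{phase}.
We obtain a sequence of graded maps
\begin{equation}\label{total}
0\longrightarrow\bigoplus_{k=1}^N\bE_{\nu_k}\xrightarrow{\;\Xi\;}
\bigoplus_{k=1}^N\bE_{r_k}\xrightarrow{\;\mathcal B\;}
\bigoplus_{k=1}^NE_{r_{k-1}}\longrightarrow0\;.
\end{equation}
Every space near $U$ solves the Bethe equations with its own source $y_N$, so
$\mathcal B\,\Xi=0$. Both maps are block triangular, since $y_k$ depends only on
$f_1,\dots,f_k$ and the phases at the roots of $y_{k-1}$ depend only on $y_{k-2}$,
$y_{k-1}$ and $y_k$. By the first relation in \eqref{linx}, their $k$-th diagonal blocks
are the maps of Lemma \ref{lem:nest}, except that $\rho$ is multiplied by a nowhere
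vanishing even function.

Let $S$ be the direct sum of graded right inverses of the diagonal blocks of
$\mathcal B$. Then $\mathcal BS$ is unitriangular, and $(\Xi,S)$ is block triangular and
invertible. Hence \eqref{total} is exact, and by (R1) its torsion is $\prod_k\tau_k$.

\paragraph{Step 2.} Let $\mathcal J$ be the last component of $\Xi$, that is
$(h_1,\dots,h_N)\mapsto\delta y_N$. We apply Lemma \ref{lem:elim} to \eqref{total}, now
taking $S$ to be the inclusion of $\bigoplus_{k<N}\bE_{r_k}$. On the one hand
$\Sdet(\Xi,S)=\Sdet\mathcal J$. On the other hand
$\Sdet(\mathcal BS)=\Sdet G\,\prod_{k<N}\varpi_{y_k}$ by (R3). By Lemma \ref{lem:val},
\begin{equation}\label{tele}
\prod_{j=1}^{k-1}\frac{y_j(0)}{y_j(\ii/2)}=\frac{\alpha_{k-1}}{\beta_k}\;,
\end{equation}
and the case $k=N$ is the second identity in \eqref{inv}. Lemma \ref{lem:nest} now gives
\begin{equation}\label{J1}
\Sdet\mathcal J=\Gamma_\lambda\,\Sdet G\,\prod_{k=2}^N\frac{\alpha_{k-1}}{\beta_k}\;.
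\end{equation}

\paragraph{Step 3.} The variations $\delta f_{kl}$ are the coordinates of $p_{k-1}h_k$
modulo $f_1,\dots,f_{k-1}$. Fix a parity, and consider the matrix of coefficients of
those polynomials $f_j$ ($j<k$) and $p_{k-1}u^l$ ($l<\nu_k$) which have this parity. If
we first eliminate the monic polynomials $f_j$, its determinant becomes, up to sign,
that of the map $h_k\mapsto(\delta f_{kl})$. If we first eliminate the monic polynomials
$p_{k-1}u^l$, it becomes, up to sign, the determinant of the remainders of the $f_j$
modulo $p_{k-1}$. The latter is $\alpha_{k-1}$ for odd $h_k$ and $\beta_{k-1}$ for even
$h_k$. Hence
\begin{equation}\label{J2}
\Sdet\mathcal J=\pm\frac{J_+}{J_-}\prod_{k=2}^N\frac{\alpha_{k-1}}{\beta_{k-1}}\;.
\end{equation}
These minors are non-zero for generic $U$, by Lemma \ref{lem:val}. Comparing \eqref{J1}
with \eqref{J2} proves the first identity in \eqref{inv}. Each step multiplies the
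determinant in each sector by a non-zero factor, which proves the last assertion. \qed

\subsection{Overlap formula}

Consider the periodic $\mathfrak{gl}(N)$ chain on $(\mathbb C^N)^{\otimes L}$ with
inhomogeneities $z_1,\dots,z_L$, so that $\varphi=\prod_l(u-z_l)$. Let
$\mathcal H_\lambda$ be the space of highest weight vectors of weight $\lambda$. The
$O(N)$ dimer state is
\begin{equation}
\langle D|=\Big(\sum_{k=1}^N\langle k|\otimes\langle k|\Big)^{\otimes L/2}\;.
\end{equation}
Its selection rule requires the $\lambda_k$ to be even and the roots to be symmetric
\cite{Gombor1}. We use three published results.

\begin{itemize}
\item[(P1)] For $z$ near $0$, the joint eigenvalues of the fused transfer matrices on
$\mathcal H_\lambda$ correspond bijectively to the solutions $U\in\mathcal U_\lambda$ of
\eqref{wron}, and they depend polynomially on $U$. At $z=0$ the joint spectrum is simple
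and the eigenvectors $\Psi_U$ form an orthogonal basis. Moreover, the Jacobian of
$U\mapsto y_N$ is non-zero at every solution of $y_N=u^L$ \cite{MTV13,MTV14,CLV}.
\item[(P2)] If the configuration of $U$ is regular, the Bethe vector $|\mathbf u\rangle$
and its dual $\langle\mathbf u|$ are right and left highest weight eigenvectors with the
eigenvalues of $U$ \cite{MTV06}. Their product $\langle\mathbf u|\mathbf u\rangle$ is a
non-zero multiple of $\det G$ \cite{HLPRS}.
\item[(P3)] For $z=(\theta_1,-\theta_1,\dots,\theta_{L/2},-\theta_{L/2})$ and a regular
solution of the Bethe equations with all $\cQ_a$ even \cite{Gombor1,Gombor2},
\begin{equation}\label{gombor}
\left|\frac{\langle D|\mathbf u\rangle^2}{\langle\mathbf u|\mathbf u\rangle}\right|
=\left|\,\Sdet G\;\prod_{a=1}^{N-1}\frac{Q_a(0)}{Q_a(\ii/2)}\right|\;.
\end{equation}
\end{itemize}

Formula \eqref{gombor} is not defined for singular configurations. For $N=2$ it was
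extended to special roots in \cite{KMZ2}. The next statement holds for all $N$ and
assumes nothing about the regularity of the roots.

\begin{theorem}\label{thm:O}
Let the $\lambda_k$ be even, and let $U\in\mathcal U_\lambda$ be any symmetric solution
of $y_N=u^L$. Then $\alpha_{N-1}$, $J_+$ and $J_-$ are non-zero, and
\begin{equation}\label{overlap}
\frac{|\langle D|\Psi_U\rangle|^2}{\langle\Psi_U|\Psi_U\rangle}
=\frac{1}{\Gamma_\lambda}\left|\frac{\alpha_{N-1}\,J_+}{J_-}\right|\;.
\end{equation}
In particular, this overlap does not vanish.
\end{theorem}

\begin{proof}
We have $J_+J_-\neq0$ by (P1). Since $y_N(\ii/2)=(\ii/2)^L$, Lemma \ref{lem:val} gives
$\alpha_{N-1}\neq0$.

Choose generic spaces $U_n\to U$ by Lemma \ref{lem:gen}. The roots of their even
polynomials $y_N$ define inhomogeneities which have the form required in (P3) and tend
to $0$. For large $n$ we have $J_+J_-\neq0$ at $U_n$. Theorem \ref{thm:W} and (P2) then
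give $\langle\mathbf u_n|\mathbf u_n\rangle\neq0$.

Take a linear combination of the commuting operators which has simple spectrum on
$\mathcal H_\lambda$ at $z=0$. For large $n$, the operator
$\Pi_n=|\mathbf u_n\rangle\langle\mathbf u_n|/\langle\mathbf u_n|\mathbf u_n\rangle$ is
one of its spectral projectors, extended by zero on $\mathcal H_\lambda^\perp$. The
corresponding eigenvalue tends to that of $U$. Hence $\Pi_n$ tends to the orthogonal
projector on $\Psi_U$.

The transpose of $\langle\mathbf u_n|$ is the Bethe vector, with the same roots, of the
chain with the order of sites reversed. That chain has the same $\varphi$ and the same
dimer state, and its inhomogeneities again form adjacent opposite pairs. Thus
\eqref{gombor} applies to $\langle\mathbf u_n|D\rangle$ as well, and
$|\langle D|\Pi_n|D\rangle|$ equals the right-hand side of \eqref{gombor}. By Theorem
\ref{thm:W}, this is the right-hand side of \eqref{overlap} evaluated at $U_n$. The
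limit $n\to\infty$ proves the theorem.
\end{proof}

\paragraph{Example.} Let $N=3$ and $\lambda=(2,2,2)$, so that $\Gamma_\lambda=1$. For
$f_1=u^2+c_1$, $f_2=u^3+(1+c_2)u$ and $f_3=u^4+c_3$ one finds
\begin{equation}
y_3=u^6+(6c_1-3c_2-1)u^4+(9c_1+6c_1c_2-3c_2+3c_3-2)u^2-c_2(c_1+c_3)\;.
\end{equation}
Moreover $\alpha_2=c_2+3/4$ and, up to signs, $J_+=18(4c_1-1)$ and
$J_-=18(c_1+c_3-2c_1c_2-c_2^2)$. The equation $y_3=u^6$ has three solutions. The solution
$(c_1,c_2,c_3)=(1/6,0,1/6)$ has Bethe roots at $\pm\ii/2$, and \eqref{overlap} gives
$3/4$. The other two have $c_2=(-1\pm\sqrt{13})/6$ and give $(65\pm17\sqrt{13})/104$. The
three values add up to $2$, the squared norm of the singlet component of $|D\rangle$.

\section{Concluding remarks}
\label{sec:end}

Theorems \ref{thm:F} and \ref{thm:B} establish the duality laws of \cite{KMZ1,KMZ2}.
Only the QQ-relation at the dualised node enters the proofs. This explains the
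observation of those authors that the remaining roots may be taken off-shell. The
constant in the bosonic law comes from the leading coefficients of the difference
operator \eqref{Tm}. The factor $2^{2-4\delta_{\mathrm s}}$ comes from the limit in which
a pair of roots reaches $\pm\ii/2$.

Theorems \ref{thm:W} and \ref{thm:O} give the formulation in terms of Q-functions asked
for in those works, in the case of $\mathfrak{gl}(N)$ chains in the vector
representation. They also give a converse to the selection rule for the dimer state. For
supersymmetric and non-compact chains we have proved the transformation laws but not an
invariant formula. The Wronskian equations of \cite{CLV} are a natural starting point
for the supersymmetric case.

\appendix

\section{Single node}
\label{app:one}

We first take $s=0$. Denote the two terms of \eqref{rho} by $\xi$ and $\eta$. They are
functions on the roots of $R$, and $\rho_m^RF=\xi+\eta$. Put $\mu F=\ii(\xi-\eta)/2$.
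Evaluating \eqref{Tm} at $x\mp\ii/2$ shows that $\xi=-\ii h$ and $\eta=\ii h$ for
$F=T_m^Rh$. Hence
\begin{equation}\label{left}
\rho_m^R\,T_m^R\,h=0\;,\qquad \mu\,T_m^R\,h=h
\end{equation}
on the roots of $R$, for every polynomial $h$.

If $F$ is odd then $\eta(x)=\xi(-x)$, and if $F$ is even then $\eta(x)=-\xi(-x)$.
Therefore $(\mu,\rho_m^R):\bE_{2r}\to\bE_r\oplus E_r$ is graded, and it is given by
\begin{equation}\label{split}
F\mapsto(\ii\,\xi_{\rm odd},\,2\,\xi_{\rm even})\quad(F\text{ odd})\;,\qquad
F\mapsto(\ii\,\xi_{\rm even},\,2\,\xi_{\rm odd})\quad(F\text{ even})\;.
\end{equation}
Write $F=uF_1(u^2)$ or $F=F_1(u^2)$ with $\deg F_1<r$. The $r$ numbers $(x-\ii/2)^2$ are
distinct and non-zero, because $R$ is even and no two of its roots differ by $\ii$. So
the map $F_1\mapsto\xi$ is bijective in both cases. In the odd case its determinant has
the additional factor $\prod_x(x-\ii/2)=R(\ii/2)$. As functions of $\xi$, the two maps
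\eqref{split} differ by the exchange of two blocks of size $r/2$. Consequently
\begin{equation}
\Sdet(\mu,\rho_m^R)=(-1)^{r/2}R(\ii/2)\;.
\end{equation}
By \eqref{left}, the sequence \eqref{seq} is exact and its torsion is the inverse of this
number. This proves the lemma for $s=0$.

For other values of $s$ we use
\begin{equation}
T_m^R\,u^l=(l+m-r)\,u^{l+r}+\text{lower powers}\;.
\end{equation}
Passing from $s$ to $s+1$ adds one pair of monomials to each of the first two spaces in
\eqref{seq}. On the quotients, $T_m^R$ acts by $2s+m+1$ in the $+$ sector and by $2s+m$
in the $-$ sector. Both numbers are non-zero when $s$ and $s+1$ lie in the allowed
range. Thus one sequence is exact if and only if the other is. Using the same right
inverse of $\rho_m^R$ for both, we see that the ratio of their torsions is the ratio
\eqref{gamma}. \qed

\section{Generic spaces}
\label{app:gen}

The symmetric spaces form an affine space, in which genericity is a Zariski open
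condition. It suffices to construct one generic space, and we do so by induction on $L$.
For $L=0$ all the $y_k$ equal $1$ and there is nothing to prove.

Otherwise, let $j$ be the first index with $\nu_j>0$. Take a generic space for the
sequence in which $\nu_j$ is lowered by $2$, and replace its polynomial $f_j$, of degree
$d_j-2$, by $f_j+\varepsilon u^{d_j}$. For $\varepsilon\neq0$ this gives a symmetric space
in $\mathcal U_\lambda$. The $y_k$ with $k<j$ do not change. For $k\geq j$ and
$\varepsilon\to0$, all but two roots of $y_k$ tend to the old roots. By the Vandermonde
formula for the leading coefficients, the other two satisfy
\begin{equation}
u^2\sim-\frac{1}{\varepsilon\,C_k}\;,\qquad
C_k=\prod_{l\leq k,\;l\neq j}\frac{d_j-d_l}{d_j-2-d_l}\;.
\end{equation}
The $C_k$ are finite and non-zero, and $C_{k+1}\neq C_k$. So the new roots of
$y_ky_{k+1}$ move away from each other and from all the old ones. The space is therefore
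generic for small $\varepsilon$. \qed

\section{Nested nodes}
\label{app:nest}

Fix $k$, and let $h\in V=\bE_{\nu_k}$ and $1\leq j\leq k$. The polynomial
$\Wr(f_1,\dots,f_{j-1},p_{k-1}h)$ is divisible by $p_{k-j}$, because the last row of the
determinant vanishes at the roots of $p_{k-j}$. Denote the quotient by $\iota_jh$. By
\eqref{DJ} and \eqref{pm}, the maps $\iota_j$ can be rescaled by constants so that
\begin{equation}\label{chain}
\iota_1=\mathrm{id}\;,\qquad T_{k-j}^{y_j}\,\iota_jh=y_{j-1}\,\iota_{j+1}h\qquad(j<k)\;.
\end{equation}
In particular $\iota_{j+1}$ is a graded map from $V$ to $\bE_{\nu_k+r_j}$, and $\iota_k$
is a constant multiple of the map $\iota$ of the lemma. Put
$\rho^{(j)}F=\rho_{k-j}^{y_j}(y_{j-1}F)$ for $1\leq j<k$, and $\rho^{(0)}=0$. We show by
induction that
\begin{equation}\label{seqj}
0\longrightarrow V\xrightarrow{\;\iota_{j+1}\;}\bE_{\nu_k+r_j}
\xrightarrow{\;\rho^{(j)}\;}E_{r_j}\longrightarrow0
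\end{equation}
is exact, and we compute its torsion $t_j$. For $j=0$ it is exact with $t_0=1$.

Let $j\geq1$ and $m=k-j$. Two maps take values in $\bE_{\nu_k+r_{j-1}+r_j}$. The first is
$T=T_m^{y_j}$, defined on $\bE_{\nu_k+r_{j-1}}$. By Lemma \ref{lem:one} with
$2s=\nu_k-\nu_j$, it forms an exact sequence with $\rho_m^{y_j}$, whose torsion we call
$\tau$. The second is the multiplication $P$ by $y_{j-1}$, defined on $\bE_{\nu_k+r_j}$.
It forms an exact sequence of torsion $1$ with the map $e$ onto $\bE_{r_{j-1}}$ which
restricts a polynomial to the roots of $y_{j-1}$.

For $j\geq2$, the Bethe equations on these roots read
$y_{j-2}^-y_j^-y_{j-1}^{++}=-y_{j-2}^+y_j^+y_{j-1}^{--}$. Substituting them into
\eqref{Tm} and \eqref{rho} gives
\begin{equation}\label{eT}
e\,T=g\,\rho^{(j-1)}\;,\qquad
g=-\ii\Big(u^2+\frac{m^2}{4}\Big)\frac{y_j^-\,y_{j-1}^{++}}{y_{j-2}^+}\;.
\end{equation}
The same equations show that $g$ is odd on the roots of $y_{j-1}$. It does not vanish
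there, since $U$ is generic. For $j=1$ there are no roots and \eqref{eT} is empty.

By \eqref{eT} and the induction hypothesis, $eT$ is surjective. So the images of $T$ and
$P$ span the whole space, and $\rho^{(j)}=\rho_m^{y_j}P$ is surjective. By
\eqref{chain}, $\iota_{j+1}$ is injective and $\rho^{(j)}\iota_{j+1}=0$. Counting
dimensions, we conclude that \eqref{seqj} is exact.

Let $S'$ and $S''$ be graded right inverses of $\rho^{(j-1)}$ and $\rho^{(j)}$, and put
$\Theta=(T\iota_j,\,TS',\,PS'')$. Grouping the first two entries gives
$\Sdet\Theta=t_{j-1}\tau$. Since $T\iota_j=P\iota_{j+1}$, we may instead group the first
and the third. Lemma \ref{lem:elim}, \eqref{eT} and (R2) then give
$\Sdet\Theta=t_j\Sdet(eTS')=t_j/\varpi_{y_{j-1}}$. Therefore
\begin{equation}
\varpi_{y_j}t_j=\varpi_{y_{j-1}}t_{j-1}\;
\gamma\Big(k-j,\frac{\nu_k-\nu_j}{2}\Big)\frac{y_j(0)}{y_j(\ii/2)}\;.
\end{equation}
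Iterating up to $j=k-1$ proves the lemma. \qed

\section{Special values}
\label{app:val}

The value $y_j(v)$ is proportional to the determinant of the values of $f_1,\dots,f_j$
at the roots of $p_j(u-v)$. The Vandermonde determinant of these roots does not depend
on $v$. Hence $y_j(v)$ is a constant $\omega_j$ times the determinant of the coefficients
of the remainders of $f_1,\dots,f_j$ modulo $p_j(u-v)$. For $v=0$ this matrix splits by
parity, and its determinant is $\alpha_j\beta_j$.

For $v=\ii/2$ the modulus is $(u-\ii j/2)\,p_{j-1}$, which divides $p_{j+1}$. We expand
the remainders in the basis $1,u,\dots,u^{j-2},p_{j-1}$. By parity, the remainders of
$f_j,f_{j-2},\dots$ modulo $p_{j+1}$ have degree at most $j-1$, so they are also the
remainders for the present modulus. They have no components along
$u^{j-2},u^{j-4},\dots$, and their other components have the determinant $\beta_{j+1}$.
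The matrix is thus block triangular. Its second diagonal block consists of the
coefficients of $u^{j-2},u^{j-4},\dots$ in the remainders of $f_{j-1},f_{j-3},\dots$
modulo $p_{j-1}$, and has the determinant $\alpha_{j-1}$. \qed

\section{Special roots}
\label{app:special}

\subsection{Bosonic node}

Here we prove Theorem \ref{thm:B}(ii). In the polynomial which has the special roots,
replace the factor $u^2+1/4$ by $u^2-v^2$, where $v=\ii/2+\varepsilon$. Keep the other
polynomial fixed, and define $\Phi_\varepsilon$ by \eqref{QQB}. It is even and monic, and
$\Phi_\varepsilon-\Phi=O(\varepsilon)$. The value
\begin{equation}
(2s+1)\,\Phi_\varepsilon(0)=-2\ii\,\cQ(\ii/2)\,\tcQ(\ii/2)
\end{equation}
has a simple zero at $\varepsilon=0$. Thus $\Phi_\varepsilon(\varepsilon)$ has exact order
$\varepsilon$, while $\Phi_\varepsilon'(\varepsilon)=O(\varepsilon^2)$ because $L\geq4$.

By the regularity assumption, no adjacent root lies at $0$ or $\pm\ii$. So
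$\Phi=u^LH$ with $H(0)\neq0$, and $\Phi_\varepsilon=\varphi_\varepsilon H_\varepsilon$ with
even monic factors tending to $u^L$ and $H$. We take $\varphi_\varepsilon$ as the new
source, and we move the adjacent roots, in opposite pairs, to the nearby roots of
$H_\varepsilon$. For small $\varepsilon\neq0$ both configurations are regular, so part (i)
applies to them.

The source term of the roots $\pm v$ is
\begin{equation}
-\ii\left[\frac{\Phi_\varepsilon'(\varepsilon)}{\Phi_\varepsilon(\varepsilon)}
-\frac{H_\varepsilon'(\varepsilon)}{H_\varepsilon(\varepsilon)}
-\frac{\varphi_\varepsilon'(\ii+\varepsilon)}{\varphi_\varepsilon(\ii+\varepsilon)}\right]
\;\longrightarrow\;L\;.
\end{equation}
The entry $2/(4v^2+1)$ joining $v$ and $-v$ cancels in the $+$ block. In the $-$ block
it contributes $-1/(v^2+1/4)$ to the diagonal entry of this pair. All other terms are
continuous at $\varepsilon=0$. Hence the $+$ block tends to the regularised one, and in
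particular $\det\tG_+=0$. The determinant of the $-$ block, multiplied by $-(v^2+1/4)$,
tends to the regularised determinant.

The pair $\pm v$ contributes the factor $v^2/(v^2+1/4)$ to the ratio of the values of
its Q-function at $0$ and $\ii/2$. Since $-v^2\to1/4$, the right-hand side of
\eqref{way1} or \eqref{way2}, whichever contains this pair, tends to one quarter of its
regularised value. The other one is continuous. This produces in \eqref{lawB} the factor
$4$ if the special roots belong to $\tcQ$, and the factor $1/4$ if they belong to $\cQ$.
\qed

\subsection{Fermionic node}

Let a regular symmetric configuration satisfy \eqref{QQF}, with $q=q_a\neq0$ and
$\varphi=u^L$, $L\geq4$. Suppose that exactly one adjacent root $w_0$ lies at the origin,
and that its node $b$ has $M_{ab}=q$. Then
\begin{equation}
X=\big(u-\tfrac{\ii q}{2}\big)^L\big(u-w_0+\tfrac{\ii q}{2}\big)X_0\;,\qquad
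Y=\big(u+\tfrac{\ii q}{2}\big)^L\big(u-w_0-\tfrac{\ii q}{2}\big)Y_0\;.
\end{equation}
We assume that $X_0$ and $Y_0$ are coprime and non-zero at $\pm\ii q/2$, and that $X-Y$
has simple roots. The dual polynomial then has the roots $x_\pm=\pm\ii q/2$.

The reduced matrix of \cite[Section 3.2]{KMZ1} is obtained by adding up the three rows
and the three columns of $w_0$, $x_+$ and $x_-$. In other words, these roots form a rigid
cluster $x_\pm=w_0\pm\ii q/2$ with the single coordinate $w_0$. The phase of the cluster
is the sum of the three dual phases, with mutually inverse factors cancelled. We show
that the resulting Jacobian satisfies
\begin{equation}\label{red}
\Sdet\tG^{\rm red}=\Sdet G\;.
\end{equation}

Let the roots $w$ vary as in the proof of Theorem \ref{thm:F}. The equation $X=Y$ gives
$x_\pm=w_0\pm\ii q/2+O(w_0^L)$, uniformly in the other variables. For small $w_0\neq0$
the polynomials $X$ and $Y$ are coprime. By \eqref{equalF}, the product of the three
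exponentiated dual phases then equals $e^{\ii\chi_{w_0}}$. In this product the factors
joining $w_0$ to $x_\pm$ cancel exactly. The only other singular factors combine into
\begin{equation}
\left(\frac{x_-+\ii q/2}{x_+-\ii q/2}\right)^{L}=1+O(w_0^{L-1})\;.
\end{equation}
So the phase of the rigid cluster agrees with $\chi_{w_0}$ to first order along the
family. The same holds for the phases of the other roots $w$. Therefore $G$ and
$\tG^{\rm red}$ have the same Schur complement with respect to the remaining roots at
the node $a$. Since $\deg X$ is odd and $X(0)\neq0$, none of those roots lies at the
origin. The two diagonal blocks thus have superdeterminant $1$, and \eqref{red} follows.
\qed

\end{document}
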